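\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ov}{\overline}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varpi}
\newcommand{\distor}{\operatorname{distor}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pairing}{\langle \PP(A)-\PP(B),\,\PP(C)-\PP(D)\rangle}
\newenvironment{pf}[1][Proof]{\par\noindent{\bf #1: }}{\hfill$\Box$\par\medskip}

\begin{document}
\title{Arakelov intersection indices of linear cycles\\ as translation lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Werner expressed certain local intersection numbers of linear cycles on $\PP^{n-1}$ as oriented distances in the Bruhat--Tits building of $PGL(n)$ and in the symmetric space of $SL(n,\C)$. We derive both formulas, under her original hypotheses, from one observation: these hypotheses provide a linear automorphism which translates the relevant geodesic and carries one of the linear cycles to another. Each side of the formula is then a multiple of the translation length.
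\end{abstract}

\centerline{{\bf MSC} (2020): 14G40, 20E42, 53C35}

\section{Introduction}

The purpose of this paper is to give a short common proof of the two main results of Werner's paper \cite{we2}, Theorems 3.1 and 5.1. They describe local Arakelov intersection indices of linear cycles as distances, measured in a building at a finite place and in a symmetric space at an infinite place.

The subject goes back to Manin \cite{ma}, who computed Archimedean intersection numbers on curves from geodesics in hyperbolic $3$-manifolds. On $\PP^1$, the index of two divisors $a-b$ and $c-d$ is, up to normalization, the oriented distance between the feet of the perpendiculars from $a$ and $b$ to the geodesic joining $c$ and $d$.

Werner extended this to higher dimensions. Let $V$ be a vector space of dimension $n=p+q$ over a non-Archimedean local field $K$ of characteristic $0$, or over $\C$. Its non-trivial subspaces are boundary points of the building, respectively the symmetric space. Take subspaces $A,B$ of dimension $p$ and $C,D$ of dimension $q$. Under the conditions recalled in Theorem 4.1 below, she defines an oriented geodesic $\ga$ and feet $A*\ga$, $B*\ga$ on it, and proves
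\[
\pairing=\kappa\,\distor_\ga(A*\ga,B*\ga).
\]
Here $\distor_\ga$ is the oriented distance, $\kappa=p$ over $K$, and $\kappa=\sqrt{p/q}$ over $\C$. She treats the two cases separately and finds the feet in coordinates. In the building this takes a comparison of lattices by block matrices, with a case distinction between $p=q$ and $p<q$. In the symmetric space it takes an explicit family of unitary matrices and a computation with the Killing form.

We replace these computations by a symmetry. Werner's conditions yield an element $g\in GL(V)$ which preserves $C$ and $D$, translates $\ga$, and maps $A$ to $B$. It therefore maps $A*\ga$ to $B*\ga$, wherever these points may lie, so the distance in question is the translation length of $g$. The intersection number, for its part, compares the determinants of $g$ on $V/C$ and on $V/D$, and these give the same length. The argument does not depend on the field. It also shows that the formula holds whenever such a translation exists.

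Two auxiliary facts are needed: that the feet exist (Lemma 2.2), and that the local index of two linear cycles is the valuation of a determinant (Proposition 3.1). Each has a short direct proof for either field. We use no result of \cite{we2}. Nor do we use its two main inputs from intersection theory, which are the determinant theorem of \cite{we1} and the commutativity of the $*$-product of Green currents.

Several ingredients are known. The determinant formula over $K$ is due to Werner \cite{we1}; see also Bakker and Sert\"oz \cite{bs}. Over $\C$, Goncharov \cite{go} and Bakker and Sert\"oz identify the pairing with the logarithm of a cross-ratio of determinants. The proof we include rests on the first variation of the Aubin--Mabuchi functional \cite{mab}, whose relation to determinants appears for instance in \cite[Lemma 8.2]{le}. That a cross-ratio involving $x$, $gx$ and two fixed points of $g$ measures a translation length is the familiar principle of periods, see \cite[Proposition 5.8]{la} and \cite{be}. Our contribution is to observe that Werner's configurations are of this kind, so that her formulas follow by equivariance.

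\section{The building and the symmetric space}

Let $F$ be either $K$ or $\C$. For $K$ we write $R$ for the valuation ring, $k$ for the residue field, $\vp$ for a prime element and $v$ for the valuation with $v(\vp)=1$. For $\C$ we put $\vp=e^{-1}$ and $v=-\log|\cdot|$. The group $\Gamma=v(F^\times)$ is $\Z$ or $\R$, and $v(\vp^t)=t$ for $t\in\Gamma$.

We use the analogy between lattices and hermitian metrics (see \cite{de}, \cite{we2}) to treat both fields at once. A {\em ball} in an $F$-vector space is an $R$-lattice of full rank, respectively the closed unit ball of a hermitian metric. A {\em basis} of a ball is an $R$-basis, respectively an orthonormal basis. Two bases differ by a matrix whose determinant has valuation $0$. Balls induce balls in subspaces and in quotients. Over $\C$, the symbol $N\oplus N'$ denotes the ball of the orthogonal sum. Two balls are {\em equivalent} if they differ by a factor in $F^\times$, and $\{M\}$ is the class of $M$.

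Fix an $F$-vector space $V$ of dimension $n\ge2$. Let $X$ be the Bruhat--Tits building of $PGL(V)$, respectively the symmetric space $SL(n,\C)/SU(n)$. Its vertices, respectively its points, are the classes of balls in $V$. We recall the standard description of these spaces (see \cite[\S6.9, Chapter 11]{ab}, \cite{bgs} and \cite{he}).

\begin{itemize}
\item[(a)] The group $PGL(V)$ acts properly and isometrically on $X$. Two points are joined by a unique geodesic segment. A boundary point $y$ is a class of rays at bounded distance from each other, and it contains a unique ray $[x,y]$ starting at a given point $x$. For a subspace $0\ne W\ne V$, the vertex $y_W$ at infinity is the unique boundary point which has the same stabilizer as $W$.

\item[(b)] Every basis $w_1,\dots,w_n$ of $V$ defines an apartment, respectively a flat. This is an isometrically embedded Euclidean space $\R^n/\R(1,\dots,1)$, in which $(t_i)\in\Gamma^n$ is the class of the ball with basis $(\vp^{-t_i}w_i)$.

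\item[(c)] Over $\C$, the tangent vectors at $\{M\}$ are the self-adjoint endomorphisms $S$ modulo real scalars, $S$ being the velocity of $t\mapsto\{e^{tS}M\}$. As in \cite{we2}, the metric is given by the real Killing form:
\[
(S,T)=4\,\big(n\Tr(ST)-\Tr S\,\Tr T\big).
\]
\end{itemize}

The following lemma is standard as well. We include the usual argument.

\begin{lem}
Let $V=W'\oplus W$ with $W',W\neq0$, and let $N'\subset W'$ and $N\subset W$ be balls. The points $\ga(t)=\{N'\oplus\vp^{-t}N\}$, $t\in\Gamma$, run along a geodesic from $y_{W'}$ to $y_W$.
\end{lem}

\begin{pf}
They lie on a geodesic by (b). We have $\ga(t)=a_t\ga(0)$, where $a_t$ is $1$ on $W'$ and $\vp^{-t}$ on $W$. By (a), an element $g\in GL(V)$ fixes $\ga(+\infty)$ iff $a_t^{-1}ga_t$ stays bounded as $t\to+\infty$. This conjugation multiplies the block $W\to W'$ of $g$ by $\vp^{-t}$ and keeps the other blocks bounded. So the condition is $gW=W$, and $\ga(+\infty)=y_W$. The other end is symmetric.
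\end{pf}

We call $\ga$ the {\em geodesic of the pair $(N',N)$}, and orient it by increasing $t$. Over $K$, the vertices $\ga(t)$ and $\ga(t+1)$ are adjacent.

Every ball $M$ in $V$ splits as $N'\oplus(M\cap W)$: over $K$ the module $M/(M\cap W)$ is free, and over $\C$ we take the orthogonal complement. So the lemma describes all rays $[\{M\},y_W]$, and we can read off how they begin.

\begin{itemize}
\item Over $K$, the first edge leads to $\{(M\cap W)+\vp M\}$. Knowing this edge is the same as knowing the image $\ov W$ of $M\cap W$ in $M/\vp M$.
\item Over $\C$, the initial direction is the orthogonal projection $P_W$ onto $W$.
\end{itemize}

Now let $V=C\oplus D'$ with $\dim C=q\ge1$ and $\dim D'=p\ge1$. Given balls $M_C\subset C$ and $M_{D'}\subset D'$, put
\[
M_t=M_C\oplus\vp^{-t}M_{D'},\qquad \ga(t)=\{M_t\}.
\]
The oriented distance along $\ga$ is the signed number of edges over $K$, and the signed length over $\C$. Since $(P_{D'},P_{D'})=4pq$ by (c), we have
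\begin{equation}\label{dist}
\distor_\ga\big(\ga(t),\ga(t+\ell)\big)=
\begin{cases}\ell&\text{if }F=K,\\ 2\sqrt{pq}\;\ell&\text{if }F=\C.\end{cases}
\end{equation}

\begin{lem}
Let $A\subset V$ be a subspace of dimension $p$ with $A\cap C=A\cap D'=0$.

{\rm i)} Over $K$, there is a first vertex $x$ on $\ga$ such that $[x,y_A]\cap\ga=\{x\}$.

{\rm ii)} Over $\C$, there is a unique point $x$ on $\ga$ at which $[x,y_A]$ is perpendicular to $\ga$.
\end{lem}

This point is the {\em foot} $A*\ga$.

\medskip
\begin{pf}
The space $A$ is the graph of an injective linear map $\phi:D'\to C$.

i) Since geodesic segments are unique, $[\ga(t),y_A]$ meets $\ga$ in a second point iff its first edge lies on $\ga$. This means that $\ov A=\ov C$ or $\ov A=\ov{D'}$ in $M_t/\vp M_t=\ov C\oplus\ov{D'}$. Let $t_0$ be the largest integer with $\phi(\vp^{-t_0}M_{D'})\subset M_C$. For $t\le t_0$, the space $\ov A$ is the graph of the map $\ov{D'}\to\ov C$ induced by $\phi$. This map is zero for $t<t_0$, so that $\ov A=\ov{D'}$. It is non-zero for $t=t_0$, and then its graph is neither $\ov{D'}$ nor $\ov C$. Hence $x=\ga(t_0)$.

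ii) By (c), the angle at $\ga(t)$ is right iff $\Tr(P_AP_{D'})=p^2/n$, where the projections are orthogonal for $M_t$. By the singular value decomposition, $M_{D'}$ has a basis $d_1,\dots,d_p$ whose images $\phi d_i$ are orthogonal for $M_C$, say of lengths $s_i>0$. For $M_t$, the $d_i$ have length $e^{-t}$ and the $d_i+\phi d_i$ form an orthogonal basis of $A$. Therefore
\[
\Tr(P_AP_{D'})=\sum_{i=1}^p\frac{e^{-2t}}{e^{-2t}+s_i^2}.
\]
This function decreases strictly from $p$ to $0$, so it takes the value $p^2/n$ exactly once.
\end{pf}

\section{Non-Archimedean and Archimedean intersections}

From now on $A,B\subset V$ are subspaces of dimension $p$ and $C,D\subset V$ are subspaces of dimension $q$, where $1\le p\le q$ and $p+q=n$. We assume that each of $A,B$ is complementary to each of $C,D$. A ball $M$ in $V$ determines a local index $\langle\PP(A),\PP(C)\rangle_M$ as follows (see \cite{gs}, \cite{we2}).

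Over $K$, the closures of $\PP(A)$ and $\PP(C)$ in the model $\PP(M)=\operatorname{Proj}\operatorname{Sym}M^*$ are $\PP(M\cap A)$ and $\PP(M\cap C)$. Their intersection class \cite[\S20.2]{fu} is a class of $0$-cycles on the special fibre, and the index is its degree over $k$.

Over $\C$, put $\tau(x)=\log\|x\|^2$ and $\sigma(x)=\log\|x+C\|^2$, using the metric of $M$ and the quotient metric on $V/C$. The index is the integral of the Levine form of $\PP(C)$:
\[
\langle\PP(A),\PP(C)\rangle_M=\int_{\PP(A)}(\tau-\sigma)\,Q(dd^c\tau,dd^c\sigma),
\qquad Q(\xi,\eta)=\sum_{\nu=0}^{p-1}\xi^\nu\eta^{p-1-\nu}.
\]
Here $dd^c=\frac{i}{2\pi}\partial\ov\partial$, so that the Fubini--Study form $dd^c\tau$ gives $\PP(A)$ the total mass $\int(dd^c\tau)^{p-1}=1$.

In both cases $\pairing$ is defined by bilinearity. We put $\varepsilon=1$ over $K$ and $\varepsilon=2$ over $\C$.

\begin{prop}
Let $\Delta(A,C)$ be the determinant of the projection $A\to V/C$ with respect to bases of the balls induced by $M$. Then
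\[
\langle\PP(A),\PP(C)\rangle_M=\varepsilon\,v(\Delta(A,C)).
\]
\end{prop}

\begin{pf}
By the elementary divisor theorem, respectively the singular value decomposition, we may choose the bases so that the coordinates $x_i$ on $A$ and $z_i$ on $V/C$ satisfy $z_i|_A=\vp^{m_i}x_i$ with $m_i\ge0$. We have to show that the index is $\varepsilon\sum m_i$.

Let $F=K$. Then $\PP(M\cap C)$ is the complete intersection of the hyperplanes $H_i=\{z_i=0\}$, so we may intersect with these Cartier divisors one at a time \cite[\S\S2.3, 6.5, 20.1]{fu}. Let $Y_i\subset\PP(M\cap A)$ be given by $x_1=\dots=x_i=0$. Thus $Y_0=\PP(M\cap A)$ and $Y_p=\emptyset$. Taking the divisor of $\vp^{m_i}x_i$ on $Y_{i-1}$ gives
\[
H_i\cdot Y_{i-1}=Y_i+m_i\,(Y_{i-1})_k .
\]
The special fibre $(Y_{i-1})_k$ is a linear space of dimension $p-i$, so its product with the remaining $p-i$ hyperplanes has degree $1$. Hence the $i$-th step contributes $m_i$, and $\deg(H_p\cdots H_1\cdot Y_0)=\sum m_i$.

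Let $F=\C$. On $A\setminus\{0\}$ put $\tau_t=\log\sum e^{2tm_i}|z_i|^2$, so that $\tau_0=\sigma$ and $\tau_1=\tau$. The functions $\tau_t-\tau_0$ and $\dot\tau_t$ and the closed forms $\omega_t=dd^c\tau_t$ are smooth on $\PP(A)$. Let $I(t)=\int_{\PP(A)}(\tau_t-\tau_0)\,Q(\omega_t,\omega_0)$. Evaluating $Q$ and $\partial_\xi Q$ at $(\omega_t,\omega_0)$, we find
\begin{align*}
I'(t)&=\int\dot\tau_t\,Q+\int(\tau_t-\tau_0)\,dd^c\dot\tau_t\wedge\partial_\xi Q\\
&=\int\dot\tau_t\,\big(Q+(\omega_t-\omega_0)\wedge\partial_\xi Q\big)
\;=\;p\int\dot\tau_t\,\omega_t^{p-1}.
\end{align*}
The second equality is Stokes' theorem, and the third comes from differentiating $(\xi-\eta)Q=\xi^p-\eta^p$ in $\xi$. In the coordinates $u_i=e^{tm_i}z_i$, the form $\omega_t$ is the standard Fubini--Study form, and $\dot\tau_t=2\sum m_i|u_i|^2/|u|^2$. By symmetry each $|u_i|^2/|u|^2$ has mean $1/p$. Hence $I'(t)=2\sum m_i$. As $I(0)=0$, the index is $I(1)=2\sum m_i$.
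\end{pf}

It follows that
\begin{equation}\label{cross}
\pairing=\varepsilon\,v\!\left(\frac{\Delta(A,C)\,\Delta(B,D)}{\Delta(B,C)\,\Delta(A,D)}\right).
\end{equation}
The quotient does not change if we use arbitrary bases of $A$, $B$, $V/C$ and $V/D$. In particular, the pairing is independent of $M$.

Suppose that $g\in GL(V)$ satisfies $gA=B$, $gC=C$ and $gD=D$. If we transport a basis of $A$ to $B$ by $g$, then $\Delta(B,C)=\det(g|V/C)\,\Delta(A,C)$, and likewise for $D$. So in this situation
\begin{equation}\label{period}
\pairing=\varepsilon\,\big(v(\det(g|V/D))-v(\det(g|V/C))\big).
\end{equation}

\section{Intersections and translations}

We can now state Theorems 3.1 and 5.1 of \cite{we2} together.

\begin{thm}[Werner]
Let $A,B,C,D$ be as in Section 3, with $C+D=V$. Let $C'$ and $D'$ be complements of $C\cap D$ in $C$ and in $D$, and let $\pr_{C'}$, $\pr_{D'}$ be the projections of $V=(C\cap D)\oplus C'\oplus D'$. Suppose that $A+B\subset C'\oplus D'$, and that $L_A\subset A$ and $L_B\subset B$ are balls with
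\[
\{\pr_{C'}L_A\}=\{\pr_{C'}L_B\}\quad\text{and}\quad\{\pr_{D'}L_A\}=\{\pr_{D'}L_B\}.
\]
Take any ball $N_0$ in $C\cap D$, and put $M_C=N_0\oplus\pr_{C'}L_A$ and $M_{D'}=\pr_{D'}L_A$. Let $\ga$ be the geodesic of the pair $(M_C,M_{D'})$, oriented from $y_C$ to $y_{D'}$. Then the feet $A*\ga$ and $B*\ga$ exist, and
\[
\pairing=\kappa\,\distor_\ga(A*\ga,B*\ga),
\]
where $\kappa=p$ over $K$ and $\kappa=\sqrt{p/q}$ over $\C$.
\end{thm}

We first record the case of points and hyperplanes, which is Corollaries 3.2 and 5.2 of \cite{we2}. The deduction is Werner's.

\begin{cor}
Let $p=1$, $A\ne B$ and $C\ne D$. Put $C'=(A+B)\cap C$ and $D'=(A+B)\cap D$. If $C'=D'$, the pairing is zero. Otherwise the formula of Theorem 4.1 holds for the geodesic of $(N_0\oplus N_1,N_2)$, where $N_0$, $N_1$, $N_2$ are arbitrary balls in $C\cap D$, $C'$, $D'$.
\end{cor}

\begin{pf}[Proof of Corollary 4.2]
If $C'=D'$, the equations of $C$ and $D$ are proportional on $A+B$, and the quotient in (\ref{cross}) is $1$. Otherwise $A+B=C'\oplus D'$, and the lines $C'$, $D'$ are complements of $C\cap D$ in $C$, $D$. All balls in a line are equivalent, so the theorem applies with $L_A$ chosen such that $\pr_{C'}L_A=N_1$. Replacing $\pr_{D'}L_A$ by $N_2$ only shifts the parameter of $\ga$.
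\end{pf}

\begin{pf}[Proof of Theorem 4.1]
The kernels of $\pr_{C'}$ and $\pr_{D'}$ are $D$ and $C$. So these projections map both $A$ and $B$ isomorphically onto $C'$, respectively $D'$. In particular $M_C$ and $M_{D'}$ are balls in $C$ and $D'$, and the feet exist by Lemma 2.2.

Write $\pr_{C'}L_B=\alpha\pr_{C'}L_A$ and $\pr_{D'}L_B=\beta\pr_{D'}L_A$ with $\alpha,\beta\in F^\times$, and put $\ell=v(\alpha)-v(\beta)$. Choose a linear isomorphism $f:A\to B$ with $fL_A=L_B$. We define $g\in GL(V)$ on the three summands of $V$ by
\[
g|_{C\cap D}=\alpha,\qquad g(\pr_{C'}a)=\pr_{C'}(fa),\qquad g(\pr_{D'}a)=\pr_{D'}(fa)\qquad(a\in A).
\]
It preserves each summand, hence also $C$ and $D$. As $A$ and $B$ lie in $C'\oplus D'$, adding the last two equations gives $ga=fa$. Thus
\begin{equation}\label{g}
gA=B,\qquad gM_C=\alpha M_C,\qquad gM_{D'}=\beta M_{D'}.
\end{equation}

The images of $M_C$ in $V/D$ and of $M_{D'}$ in $V/C$ are balls in spaces of dimension $p$, and $g$ multiplies them by $\alpha$ and $\beta$. So (\ref{period}) gives
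\[
\pairing=\varepsilon\,\big(p\,v(\alpha)-p\,v(\beta)\big)=\varepsilon p\ell .
\]
On the other hand,
\[
g\ga(t)=\{\alpha M_C\oplus\vp^{-t}\beta M_{D'}\}=\ga(t+\ell).
\]
So $g$ is an automorphism of $X$ which preserves the oriented geodesic $\ga$ and maps $y_A$ to $y_B$. It therefore maps $A*\ga$ to $B*\ga$. By (\ref{dist}), the oriented distance between the feet is $\ell$ over $K$ and $2\sqrt{pq}\,\ell$ over $\C$. In both cases $\kappa$ times this distance is $\varepsilon p\ell$.
\end{pf}

The hypotheses on $A+B$, $L_A$ and $L_B$ served only to construct $g$. Let $A,B,C,D$ be as in Section 3, let $D'\subset D$ be a complement of $C$ in $V$, and let $\ga$ be the geodesic of any pair of balls in $C$ and $D'$. Then the formula holds as soon as some $g\in GL(V)$ fixes $y_D$, translates $\ga$ and maps $y_A$ to $y_B$. Indeed, such an element preserves $C$ and $D'$, because it fixes the ends of $\ga$. The equation $g\ga(0)=\ga(\ell)$ then gives (\ref{g}) for suitable $\alpha$ and $\beta$, and the rest of the proof is unchanged.

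\begin{thebibliography}{We2}

\bibitem[AB]{ab} P. Abramenko, K. S. Brown: {\it Buildings. Theory and applications.} Graduate Texts in Mathematics 248, Springer 2008.

\bibitem[BS]{bs} H. L. Bakker, E. C. Sert\"oz: {\it A generalised cross-ratio and limits of local heights.} arXiv:2607.06477.

\bibitem[BGS]{bgs} W. Ballmann, M. Gromov, V. Schroeder: {\it Manifolds of nonpositive curvature.} Birkh\"auser 1985.

\bibitem[Be]{be} J. Beyrer: {\it Cross ratios on boundaries of symmetric spaces and Euclidean buildings.} arXiv:1701.09096.

\bibitem[De]{de} P. Deligne: {\it Le d\'eterminant de la cohomologie.} Contemp. Math. 67 (1987), 93--177.

\bibitem[Fu]{fu} W. Fulton: {\it Intersection theory.} Second edition, Springer 1998.

\bibitem[GS]{gs} H. Gillet, C. Soul\'e: {\it Arithmetic intersection theory.} Publ. Math. IH\'ES 72 (1990), 93--174.

\bibitem[Go]{go} A. B. Goncharov: {\it Calculating Archimedean height pairing via generalized cross-ratio.} arXiv:2606.19997.

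\bibitem[He]{he} S. Helgason: {\it Differential geometry, Lie groups, and symmetric spaces.} Academic Press 1978.

\bibitem[La]{la} F. Labourie: {\it Cross ratios, surface groups, $PSL(n,\R)$ and diffeomorphisms of the circle.} Publ. Math. IH\'ES 106 (2007), 139--213.

\bibitem[Le]{le} L. Lempert: {\it Two variational problems in K\"ahler geometry.} arXiv:2405.00869.

\bibitem[Mab]{mab} T. Mabuchi: {\it K-energy maps integrating Futaki invariants.} T\^ohoku Math. J. 38 (1986), 575--593.

\bibitem[Man]{ma} Yu. I. Manin: {\it Three-dimensional hyperbolic geometry as $\infty$-adic Arakelov geometry.} Invent. Math. 104 (1991), 223--243.

\bibitem[We1]{we1} A. Werner: {\it Non-Archimedean intersection indices on projective spaces and the Bruhat--Tits building for $PGL$.} Ann. Inst. Fourier 51 (2001), 1483--1505.

\bibitem[We2]{we2} A. Werner: {\it Arakelov intersection indices of linear cycles and the geometry of buildings and symmetric spaces.} Duke Math. J. 111 (2002), 319--355. Statements are numbered as in arXiv:math/0006128.

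\end{thebibliography}
\end{document}
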